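\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\n}{\mathsf n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\begin{center}
\Large Graphs of lattices and the intersections\\[.3ex]
of components of invariant subspace varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
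\noindent{\bf Abstract:}
The short exact sequences of nilpotent linear operators with three given Jordan types form a variety whose irreducible components are indexed by Littlewood-Richardson tableaux. The index set does not depend on the base field. We show that the way in which the components meet does. For every prime $p$ there are two components which intersect in characteristic zero and are disjoint in characteristic $p$. With three components one can encode the solvability of any system of polynomial equations over the integers.

%=====================================================================
\section{Introduction}
%=====================================================================

Let $k$ be an algebraically closed field and $\Lambda=k[[T]]$. A $\Lambda$-module of finite length is a finite dimensional vector space with a nilpotent operator. It is isomorphic to $N_\alpha=\bigoplus_i\Lambda/(T^{\alpha_i})$ for a unique partition $\alpha$, its \emph{type}. For partitions $\alpha,\beta,\gamma$, the \emph{invariant subspace variety}
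$$\V=\V_{\alpha,\gamma}^\beta\subset\Hom_k(N_\alpha,N_\beta)$$
consists of the $\Lambda$-linear monomorphisms with cokernel of type $\gamma$.

If $A\subset B=N_\beta$ is the image of such a map, the types of the modules $B/T^eA$ form a Littlewood-Richardson tableau (LR-tableau) $\Gamma$ of type $(\alpha,\beta,\gamma)$. By the theorem of Green and Klein \cite{klein}, every such tableau occurs. Let $\V_\Gamma$ be the set of embeddings with tableau $\Gamma$, and $\overline\V_\Gamma$ its closure \emph{in $\V$}. These closures are the irreducible components of $\V$.

The number of components and their dimension are independent of $k$. More generally, the varieties of submodules of given type and cotype are fibres of convolution morphisms \cite{kamnitzer}, and these have pavings which are defined over $\Z$ \cite{haines}.

\medskip
Kosakowska and Schmidmeier \cite{ks-boundary,ks-box} ask how the components are linked, and look for an answer in terms of tableaux. They prove that $\overline\V_\Gamma$ meets $\V_{\widetilde\Gamma}$ if $\widetilde\Gamma$ arises from $\Gamma$ by an increasing box move, and that it can do so only if the two tableaux are in dominance order. The partial order generated by this boundary relation is known if all parts of $\alpha$ are at most two \cite{ks-arc}, and if $\beta\setminus\gamma$ is a horizontal and vertical strip \cite{ks-boundary,kst}. For the closely related Springer fibres there are combinatorial descriptions of intersections of components in the hook, two-row and two-column cases, see \cite{fresse,mp}. None of these rules involves the field.

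Our main result says that in general no rule of this kind can decide whether two components meet.

\begin{thm}\label{thm-two}
Let $\Sigma$ be a finite set of primes. There are partitions $\alpha,\beta,\gamma$ and LR-tableaux $\Gamma_1,\Gamma_2$ of type $(\alpha,\beta,\gamma)$ such that
$$\overline\V_{\Gamma_1}\cap\overline\V_{\Gamma_2}\neq\emptyset\ \text{ if }\chr k=0,
\qquad
\overline\V_{\Gamma_1}\cap\overline\V_{\Gamma_2}=\emptyset\ \text{ if }\chr k\in\Sigma.$$
\end{thm}

The arithmetic behind the theorem can be seen in an example.

\begin{ex}
The matrix
\begin{equation}\label{eq-g}
g=\begin{pmatrix}0&-T^2\\ T^{-2}&T\end{pmatrix}
\end{equation}
has determinant one and a pole of order two. Its fourth power
$$g^4=(T^3-2T)\,g-(T^2-1)$$
has a pole of order exactly one, unless $2=0$ in $k$. In characteristic two, no $2\times2$ matrix with unit determinant has these two pole orders. We will construct two components whose intersection forces the existence of such a matrix.
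\end{ex}

With one more component, every system of equations can be expressed.

\begin{thm}\label{thm-three}
Let $f_1,\dots,f_t\in\Z[x_1,\dots,x_l]$. There are partitions $\alpha,\beta,\gamma$ and LR-tableaux $\Gamma_1,\Gamma_2,\Gamma_3$ of type $(\alpha,\beta,\gamma)$ such that the following are equivalent for every algebraically closed field $k$.
\begin{enumerate}
\item The components $\overline\V_{\Gamma_1}$, $\overline\V_{\Gamma_2}$, $\overline\V_{\Gamma_3}$ have a common point.
\item The polynomials $f_1,\dots,f_t$ have a common zero in $k^l$.
\end{enumerate}
\end{thm}

The equations $q=0$ and $qx=1$, for an integer $q$, yield:

\begin{cor}
For each finite set $\Sigma$ of primes there are three components which meet if and only if $\chr k\in\Sigma$, and three components which meet if and only if $\chr k\notin\Sigma$.
\end{cor}

The theorems concern the closures $\overline\V_\Gamma$. We do not decide whether the boundary relation itself, in which one of the two sets is a stratum $\V_{\widetilde\Gamma}$, depends on $k$.

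\medskip
Both proofs use graphs whose vertices are lattices, with prescribed elementary divisors along the edges. Two components can express any planar graph, and three components can express graphs which are not planar. The main difficulty is to detect the characteristic within the plane, since the comparison of $g$ with one of its powers naturally takes place on a torus. We remove the handle by means of Schanuel's lemma.

The description of components by planar diagrams of lattices is due to Fontaine, Kamnitzer and Kuperberg \cite{fkk}. The category in Section~\ref{sec-cycles} is a variant of the one of Jensen, King and Su \cite{jks}. Theorem~\ref{thm-three} is in the tradition of Mn\"ev's universality theorem \cite{mnev}, and its proof uses the idea of drawing a subdivided graph on three pages \cite{bk}. For commuting matrices over finite fields, a dependence of Jordan types on the field was found by Britnell and Wildon \cite{bw}.

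\medskip
Organization of the paper:

\medskip
In Section~\ref{sec-chains} we pass from embeddings to chains of submodules, and show that non-crossing conditions on the subquotients select components.

In Section~\ref{sec-graphs} we introduce graphs of lattices and express a planar graph by two such sets of conditions.

In Section~\ref{sec-planar} we construct a planar graph which can be realized in characteristic zero but not in characteristic $p$.

The two theorems are proved in Section~\ref{sec-proofs}.

%=====================================================================
\section{Chains of submodules}\label{sec-chains}
%=====================================================================

We write $\lambda'$ for the transpose of a partition $\lambda$ and put $\n(\lambda)=\sum_j\binom{\lambda'_j}2$. The length of a module $M$ is $|M|$. Varieties are taken with their reduced structure.

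The following observation will be used several times. Suppose that a nilpotent endomorphism of a vector bundle over a variety, or of a free module over a discrete valuation ring, has the same type in all fibres. Then it has a Jordan basis Zariski locally. Indeed, the kernels of its powers are subbundles, so a Jordan basis of one fibre extends.

\subsection{The strata}

Let $\mathbb G_\Gamma$ be the variety of submodules of $N_\beta$ with tableau $\Gamma$. The first part of the next lemma is well known, see \cite[II.4]{macdonald} and \cite{spaltenstein}. We recall the argument since it also gives the second part.

\begin{lem}\label{lem-strata}
Let $\Gamma$ be an LR-tableau of type $(\alpha,\beta,\gamma)$.
\begin{enumerate}
\item $\mathbb G_\Gamma$ is irreducible of dimension $\n(\beta)-\n(\alpha)-\n(\gamma)$.
\item Let $\mathcal O$ be a discrete valuation ring with residue field $k$. Each $A\in\mathbb G_\Gamma$ is the reduction of a $T$-stable $\mathcal O$-direct summand $\widehat A$ of $\widehat B=\bigoplus_i\mathcal O[T]/(T^{\beta_i})$ whose generic fibre has tableau $\Gamma$.
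\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a module of type $\lambda$. The spaces $M^j=\ker T\cap T^{j-1}M$ form a flag with $\dim M^j=\lambda'_j$. For a subspace $S\subset\ker T$, the type $\mu$ of $M/S$ is given by
$$\mu'_j=\lambda'_j-s_j,\qquad s_j=\dim(S\cap M^j)-\dim(S\cap M^{j+1}).$$
So the subspaces $S$ with given $\mu$ form one orbit of the stabilizer of the flag. Its dimension is
$$\sum_js_j\Big(\lambda'_j-\sum_{i\ge j}s_i\Big)=\n(\lambda)-\n(\mu)-\binom{\dim S}2.$$

Write $\Gamma=[\gamma^{(0)},\dots,\gamma^{(s)}]$, and consider the chains $0=C_s\subset\dots\subset C_0\subset N_\beta$ with $TC_e\subset C_{e+1}$ and $N_\beta/C_e$ of type $\gamma^{(e)}$. Choosing $C_{s-1},\dots,C_0$ in turn exhibits their variety as a tower of locally trivial fibrations whose fibres are orbits as above. Since $|C_e/C_{e+1}|=\alpha'_{e+1}$, it is irreducible of the stated dimension. Now $\mathbb G_\Gamma$ is the open subset on which $TC_e=C_{e+1}$ for all $e$, and it is non-empty by \cite{klein}. This proves (1).

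For (2) we lift the modules $C_e=T^eA$ by descending induction. Suppose that $\widehat B/\widehat C_{e+1}$ is free and has type $\gamma^{(e+1)}$ in both fibres. It has a Jordan basis, so its flag $(M^j)$ consists of direct summands. Choose a basis of $C_e/C_{e+1}$ adapted to the flag, and lift each vector within its member of the flag. This defines $\widehat C_e$, with the same numbers $s_j$ in both fibres. By Nakayama's lemma $T\widehat C_e=\widehat C_{e+1}$, so we can take $\widehat A=\widehat C_0$.
\end{proof}

\subsection{From chains to embeddings}

Let $\alpha$ be a partition and $w=\alpha_1$. Let $\lambda^{(1)},\dots,\lambda^{(m)}$ be partitions with at most $r$ parts, each part at most $w$, whose sizes add up to that of $\alpha$. Denote by $\F$ the variety of chains of submodules
$$0=A_0\subset A_1\subset\dots\subset A_m=N_\alpha,\qquad A_i/A_{i-1}\text{ of type }\lambda^{(i)}.$$
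Put $c_i=2w(m+1-i)$ and
$$B_i=\bigoplus_{j=1}^r\Lambda/\big(T^{c_i+\lambda^{(i)}_j}\big),\qquad B=B_1\oplus\dots\oplus B_m.$$
Let $\beta$ be the type of $B$, and let $\gamma$ have each $c_i$ as a part $r$ times.

\begin{prop}\label{prop-stretch}
For $f\in\V=\V_{\alpha,\gamma}^\beta$ put $A_i=f^{-1}(B_1\oplus\dots\oplus B_i)$. This defines a morphism $\varphi:\V\to\F$ which identifies $\V$ with an open subset of a vector bundle over $\F$ meeting every fibre. In particular, the components of $\V$ are the preimages of the components of $\F$.
\end{prop}

\begin{proof}
Let $A\subset B$ be any submodule with $T^wA=0$, so that $A\subset\bigoplus_iT^{c_i-w}B_i$. Let $\bar A_i\subset B_i$ be the projection of $A\cap(B_1\oplus\dots\oplus B_i)$. Suppose $|c-c_i|\le w$. Then $T^cB_j$ contains $T^{c_j-w}B_j$ for $j<i$, and vanishes for $j>i$. Hence
$$|A\cap T^cB|=\sum_j|\bar A_j\cap T^cB_j|.$$
This formula is clear for $c\le w$ and for $c\ge c_1+w$, so it holds for all $c$. Therefore $B/A\cong\bigoplus_iB_i/\bar A_i$. The type of $B_i/\bar A_i$ has $r$ parts, all between $c_i-w$ and $c_i+w$. It follows that $B/A$ has type $\gamma$ if and only if $\bar A_i=T^{c_i}B_i$ for all $i$.

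As $T^{c_i}B_i$ has type $\lambda^{(i)}$, the map $\varphi$ takes values in $\F$. It is a morphism since the $A_i$ are kernels of constant dimension. Its fibre over a chain consists of the maps $f=(f_i:N_\alpha\to B_i)_i$ with
$$f_i(A_{i-1})=0,\qquad f_i(A_i)\subset T^{c_i}B_i,$$
for which the induced maps $A_i/A_{i-1}\to T^{c_i}B_i$ are bijective.

The kernel of $T^w$ on $B_i$ is free of rank $r$ over the self-injective ring $\Lambda/(T^w)$. So every map $A_i/A_{i-1}\to T^{c_i}B_i$ extends to a map $N_\alpha/A_{i-1}\to B_i$, and the two displayed linear conditions define a space of dimension $r|N_\alpha/A_i|+\dim\End N_{\lambda^{(i)}}$. This number is constant on $\F$, so we obtain a vector bundle. Bijectivity is an open condition which can be met in every fibre.
\end{proof}

\subsection{Non-crossing conditions}

Think of $0,1,\dots,m$ as the vertices of a polygon, with sides labelled by $\nu(i-1,i)=\lambda^{(i)}$ and $\nu(0,m)=\alpha$.

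\begin{defin}
A \emph{page} $\mathcal P$ is a set of non-crossing diagonals $(a,b)$, $a<b$, each labelled by a partition $\nu(a,b)$. Diagonals may share endpoints. We denote by $\F_{\mathcal P}\subset\F$ the set of chains for which $A_b/A_a$ has type $\nu(a,b)$ for all $(a,b)\in\mathcal P$.

The diagonals cut the polygon into faces. The \emph{multiplicity} of a face with vertices $a_0<\dots<a_f$ is the coefficient of the Schur function $s_{\nu(a_0,a_f)}$ in $\prod_is_{\nu(a_{i-1},a_i)}$.
\end{defin}

\begin{lem}\label{lem-page}
All components of $\F_{\mathcal P}$ have dimension $\n(\alpha)-\sum_i\n(\lambda^{(i)})$. Their number is the product of the multiplicities of the faces.
\end{lem}

\begin{proof}
Suppose that some face is not a triangle. Adding a diagonal in it, with all possible labels, divides $\F_{\mathcal P}$ into finitely many locally closed pieces. The products of multiplicities for the pieces add up to the product for $\mathcal P$. So we may assume that all faces are triangles.

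We use induction on $m$, the case $m=1$ being trivial. There is a face $(a,a+1,a+2)$; put $\nu=\nu(a,a+2)$. Forgetting $A_{a+1}$ maps $\F_{\mathcal P}$ to the corresponding variety for a smaller polygon. This map is a locally trivial fibration with connected structure group $\Aut N_\nu$. Its fibre is the variety of submodules of $N_\nu$ of type $\lambda^{(a+1)}$ and cotype $\lambda^{(a+2)}$. By Lemma~\ref{lem-strata}, the fibre has one component for each LR-tableau, of dimension $\n(\nu)-\n(\lambda^{(a+1)})-\n(\lambda^{(a+2)})$. The number of these tableaux is the multiplicity of the face, and the claim follows.
\end{proof}

%=====================================================================
\section{Graphs of lattices}\label{sec-graphs}
%=====================================================================

Let $K=k((T))$. A \emph{lattice} in $K^r$ is a free $\Lambda$-submodule of rank $r$. For lattices $L,L'$ there is a basis $e_1,\dots,e_r$ of $L$ such that the elements $T^{-\mu_i}e_i$ form a basis of $L'$, with unique integers $\mu_1\ge\dots\ge\mu_r$. We call $d(L,L')=\mu$ the \emph{distance}. Note that $d(L',L)=\mu^*=(-\mu_r,\dots,-\mu_1)$. We write $\mu+c$ for the result of adding $c$ to each entry, and $a^j$ for $j$ entries equal to $a$.

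\begin{defin}
A \emph{labelled graph} of rank $r$ is a finite connected simple graph together with a weakly decreasing vector $\mu(v,v')\in\Z^r$ for each oriented edge, such that $\mu(v',v)=\mu(v,v')^*$. A \emph{realization} over $k$ is a family of lattices $L_v\subset K^r$ with $d(L_v,L_{v'})=\mu(v,v')$ for all edges.
\end{defin}

\subsection{Closed walks}

Let $\omega=(v_0,\dots,v_m=v_0)$ be a closed walk in a labelled graph which passes each edge equally often in both directions. Put $\mu^{(i)}=\mu(v_{i-1},v_i)$. An \emph{$\omega$-polygon} is a sequence of lattices $L_0,\dots,L_m=L_0$ with $d(L_{i-1},L_i)=\mu^{(i)}$. We do not require $L_a=L_b$ when $v_a=v_b$.

Fix an integer $c$ larger than the absolute values of all entries of the labels, and put
$$\lambda^{(i)}=\mu^{(i)}+c,\qquad \alpha=((cm)^r).$$
An $\omega$-polygon with $L_0=\Lambda^r$ gives the chain $A_i=T^{-ci}L_i/L_0$ in $T^{-cm}\Lambda^r/\Lambda^r\cong N_\alpha$. Each point of $\F$ arises exactly once in this way, and $A_b/A_a$ has type $d(L_a,L_b)+c(b-a)$.

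Proposition~\ref{prop-stretch} now attaches to $\omega$ partitions $\alpha,\beta,\gamma$, which do not depend on $k$, and to each point of $\V=\V^\beta_{\alpha,\gamma}$ an $\omega$-polygon. We label the diagonals of a page by distances $\delta(a,b)$, so that $\nu(a,b)=\delta(a,b)+c(b-a)$. A label is \emph{balanced} if its entries differ by at most one. A page is balanced if all its diagonals have balanced labels. Put
$$Z_{\mathcal P}=\varphi^{-1}(\F_{\mathcal P})=\{f\in\V:\ d(L_a,L_b)=\delta(a,b)\text{ for all }(a,b)\in\mathcal P\}.$$

\begin{prop}\label{prop-pages}
Let $\mathcal P$ be a balanced page.
\begin{enumerate}
\item $Z_{\mathcal P}$ is a union of components of $\V$. Their number is the product of the multiplicities of the faces.
\item If $\overline\V_\Gamma\subset Z_{\mathcal P}$ holds over $\Qbar$, then it holds over every algebraically closed field.
\end{enumerate}
\end{prop}

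\begin{proof}
The module $M=A_b/A_a$ has at most $r$ generators, and its length is constant on $\F$. We may assume that this length is the size of $\nu(a,b)$, since otherwise $Z_{\mathcal P}$ is empty over every field. Let $e$ be the last of the $r$ entries of $\nu(a,b)$. Then $M$ has type $\nu(a,b)$ if and only if
\begin{equation}\label{eq-closed}
T^{e+1}M=0\quad\text{and}\quad|T^eM|\le|M|-re.
\end{equation}
Hence $\F_{\mathcal P}$ is closed. By Lemma~\ref{lem-page}, applied to $\mathcal P$ and to the empty page, its components are components of $\F$. Now (1) follows from Proposition~\ref{prop-stretch}.

For (2) it suffices to show $\V_\Gamma\subset Z_{\mathcal P}$. Both sets are constructible and defined over $\mathbb Q$, which settles characteristic zero. Let $\chr k>0$, and let $\mathcal O$ be the ring of Witt vectors of $k$. Lift the image $A$ of a point of $\V_\Gamma$ to $\widehat A$ as in Lemma~\ref{lem-strata}, and put
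$$\widehat A_i=\widehat A\cap(\widehat B_1\oplus\dots\oplus\widehat B_i).$$
This is an $\mathcal O$-direct summand of $\widehat A$. By Proposition~\ref{prop-stretch}, applied to both fibres, its rank is $|A_i|$. So it reduces to $A_i$. The conditions \eqref{eq-closed} hold in the generic fibre of $\widehat A_b/\widehat A_a$, by the case of characteristic zero. They are upper bounds on ranks, so they hold in the special fibre.
\end{proof}

\subsection{Planar graphs}

\begin{lem}\label{lem-planar}
Let $\mathcal G$ be a planar labelled graph. There are a closed walk $\omega$ and pages $\mathcal P_1,\mathcal P_2$, with all diagonals labelled by zero, such that for every $k$ the graph $\mathcal G$ has a realization if and only if $Z_{\mathcal P_1}\cap Z_{\mathcal P_2}\ne\emptyset$.
\end{lem}

\begin{proof}
Draw $\mathcal G$ on the sphere and choose a spanning tree. From each remaining edge remove a short arc next to one of its endpoints, so that the edge ends in a new leaf. We obtain a plane tree which maps onto $\mathcal G$ and has the same edges. Let $\omega$ be the image of the walk around this tree. Its positions are the corners of the tree.

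The walk divides the sphere into two discs, one of which is a thin neighbourhood of the tree. In this disc, join consecutive corners at each vertex of the tree. These diagonals form $\mathcal P_1$. The removed arcs lie in the other disc, and each joins a new leaf to a corner at the vertex from which it was detached. They form $\mathcal P_2$.

Two positions are connected by a sequence of diagonals in $\mathcal P_1\cup\mathcal P_2$ if and only if they belong to the same vertex of $\mathcal G$. Since $\omega$ passes every edge, an $\omega$-polygon satisfies the conditions of both pages if and only if it comes from a realization of $\mathcal G$.
\end{proof}

%=====================================================================
\section{A planar graph which detects the characteristic}\label{sec-planar}
%=====================================================================

In this section $n=2h\ge4$ is an even integer. By the valuation of a matrix over $K$ we mean the smallest valuation of an entry.

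\subsection{A matrix and its powers}

Consider the following conditions on a matrix $g\in\GL_2(K)$ and a lattice $L\subset K^2$:
\begin{equation}\label{eq-star}
d(L,gL)=(2,-2),\qquad d(L,g^nL)=(1,-1).
\end{equation}

\begin{lem}\label{lem-matrix}
\begin{enumerate}
\item If $\chr k=0$, then $L=\Lambda^2$ and the matrix $g$ in \eqref{eq-g} satisfy \eqref{eq-star}. Moreover $T^2g^iL\subset g^jL$ for all $i,j$.
\item If $\chr k=p$ and $p^2$ divides $n$, then \eqref{eq-star} has no solution.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $L=\Lambda^2$. Let $\tau$ and $\delta$ be the trace and the determinant of $g$. Then \eqref{eq-star} says that $\delta$ is a unit and that $g$ and $g^n$ have valuations $-2$ and $-1$.

Define $u_j\in\Z[\tau,\delta]$ by $u_0=0$, $u_1=1$ and $u_{j+1}=\tau u_j-\delta u_{j-1}$. By the Cayley-Hamilton theorem,
$$g^j=u_j\,g-\delta u_{j-1}.$$
Thus, if $\tau\in\Lambda$, $\delta$ is a unit and $g$ has valuation $-2$, then $g^n$ has valuation $-1$ if and only if $u_n$ has valuation $1$.

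(1) Here $\tau=T$ and $\delta=1$, and the recursion gives $u_n\equiv(-1)^{h-1}hT$ modulo $T^2$. This proves \eqref{eq-star}. All powers of $g$ have valuation at least $-2$, which gives the inclusions.

(2) Suppose that \eqref{eq-star} holds. The trace of $g^n$ is a monic polynomial of degree $n$ in $\tau$ with coefficients in $\Lambda$, and it has valuation at least $-1$. So $\tau\in\Lambda$. Writing formally $\tau=x+y$ and $\delta=xy$, we have $(x-y)u_j=x^j-y^j$. In characteristic $p$ this gives
$$u_n=(u_{n/p^2})^{p^2}\,(x-y)^{p^2-1}.$$
The last factor equals $\tau^3$ if $p=2$, and $(\tau^2-4\delta)^{(p^2-1)/2}$ if $p$ is odd. So $u_n$ is a product of powers of elements of $\Lambda$ with exponents at least three. It cannot have valuation $1$.
\end{proof}

\subsection{Distant lattices}

Let $K^r=U\oplus W$, with projections $\pr_U$ and $\pr_W$. Let $t_\ell$ act as $T^{-\ell}$ on $U$ and as the identity on $W$. We show that one long distance records two independent short ones.

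\begin{lem}\label{lem-distant}
Let $A$ be a lattice with $A=(A\cap U)\oplus(A\cap W)$, and let $L,M$ be lattices between $T^DA$ and $T^{-D}A$. If $\ell>6D$, then $d(L,t_\ell M)$ is the concatenation of
$$d(L\cap U,\pr_UM)+\ell\qquad\text{and}\qquad d(\pr_WL,M\cap W).$$
\end{lem}

\begin{proof}
Use a basis of $A$ adapted to $U\oplus W$. The lattices $L$ and $M$ are spanned by the columns of block triangular matrices $u$ and $v$ with
$$u^{-1}=\begin{pmatrix}a^{-1}&x\\0&a'^{-1}\end{pmatrix},\qquad v=\begin{pmatrix}b&0\\y&b'\end{pmatrix}.$$
Here $a,a',b,b'$ give bases of $L\cap U$, $\pr_WL$, $\pr_UM$, $M\cap W$, respectively. The matrices $u^{\pm1}$ and $v^{\pm1}$ have valuation at least $-D$. We need the elementary divisors of
$$u^{-1}t_\ell v=\begin{pmatrix}z&xb'\\a'^{-1}y&a'^{-1}b'\end{pmatrix},\qquad z=T^{-\ell}a^{-1}b\,(1+T^\ell b^{-1}axy).$$
The bracket is invertible over $\Lambda$. So $z$ has the elementary divisors of $T^{-\ell}a^{-1}b$, and $z^{-1}$ has valuation at least $\ell-2D$. Hence row and column operations over $\Lambda$ remove the off-diagonal blocks. They replace the lower right block by
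$$a'^{-1}b'\,(1-b'^{-1}yz^{-1}xb'),$$
and this bracket is again invertible over $\Lambda$ since $\ell>6D$. Finally, the entries of the first vector in the lemma are at least $\ell-2D$ and those of the second at most $2D$, so the concatenation is weakly decreasing.
\end{proof}

\subsection{Cycles of lattices}\label{sec-cycles}

Let $\mathcal C$ be the following category. An object $X$ is a family $(X_i)_{i\in\Z/n}$ of lattices in a finite dimensional $K$-space such that $T^2X_{i\pm1}\subset X_i$. A morphism $X\to Y$ is a $K$-linear map which sends each $X_i$ into $Y_i$. A sequence is exact if it is exact for each $i$. Endomorphism rings are finite algebras over the complete ring $\Lambda$, and idempotents split, so the Krull-Remak-Schmidt theorem holds in $\mathcal C$.

Write $|i-j|$ for the distance on the cycle $\Z/n$, and define objects $E^j$ of rank one by
$$E^j_i=T^{2|i-j|}\Lambda.$$
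Each object $X$ satisfies $T^{2|i-j|}X_j\subset X_i$, and we have $|i-j|+|i-j-h|=h$. It follows that
$$\Hom(E^j,X)\cong X_j,\qquad\Hom(X,E^j)\cong\Hom_\Lambda(X_{j+h},T^n\Lambda).$$
So $E^j$ is both projective and injective. We put
$$E=\bigoplus_{j\in\Z/n}(E^j)^2,$$
an object of rank $2n$. Every object $M$ of rank two is a quotient of $E$: map $(E^j)^2$ to $M$ by a basis of $M_j$.

\begin{lem}\label{lem-schanuel}
Let $0\to S\to P\to M\to0$ and $0\to S\to P'\to M'\to0$ be exact in $\mathcal C$, with $P\cong P'\cong E$. Then $M\cong M'$.
\end{lem}

\begin{proof}
Since $P'$ is injective, the map $S\to P'$ extends to $P$. This yields an exact sequence $0\to P\to P'\oplus M\to M'\to0$, which splits since $P$ is injective. Now cancel $E$ in $E\oplus M\cong E\oplus M'$.
\end{proof}

We show that $E$ can be recognized by a planar graph.

\begin{defin}
The \emph{cap} is the labelled graph of rank $2n$ with vertices $P_i,Q_i$ for $i\in\Z/n$ and with the following edges:
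\begin{align*}
\mu(P_i,P_{i+1})&=(2^n,(-2)^n),\\
\mu(P_i,Q_i)=\mu(P_{i+1},Q_i)&=(2^n,0^n),\\
\mu(Q_i,Q_{i-1})&=(2^{n-2},0^4,(-2)^{n-2}).
\end{align*}
It is an antiprism, so it can be drawn in a disc bounded by the cycle $(P_i)$.
\end{defin}

From now on we use the same letter for a vertex and for its lattice.

\begin{lem}\label{lem-cap}
The lattices $P_i=E_i$ and $Q_i=E_i+E_{i+1}$ realize the cap. Conversely, in every realization of the cap, $P=(P_i)$ is an object of $\mathcal C$ isomorphic to $E$.
\end{lem}

\begin{proof}
We have $E^j_{i+1}=T^{-2}E^j_i$ for $j\in\{i+1,\dots,i+h\}$, and $E^j_{i+1}=T^2E^j_i$ for the other $h$ values of $j$. Similarly, $E^j_{i-1}=T^{-2}E^j_i$ exactly for $j\in\{i-h,\dots,i-1\}$. The two sets have one common element, and only $j=i$ lies in neither. This gives the three labels.

Consider any realization. The first label shows that $P$ is in $\mathcal C$ and that $(P_i+P_{i+1})/P_i$ has length $2n$. By the second label, $Q_i$ contains $P_i+P_{i+1}$ and $|Q_i/P_i|=2n$. So $Q_i=P_i+P_{i+1}$. Put
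$$H_i=Q_{i-1}+Q_i=P_{i-1}+P_i+P_{i+1}\subset T^{-2}P_i.$$
The modules $Q_i/P_i$ and $H_i/Q_i$ are free over $\Lambda/(T^2)$, of ranks $n$ and $n-2$. Hence $H_i/P_i$ is a free direct summand of rank $2n-2$ in $T^{-2}P_i/P_i$. Therefore $P_i/T^2H_i$ is generated by two elements.

Lifting these generators, for all $i$, defines a morphism $\psi:E\to P$ with
$$P_i=\psi(E_i)+T^2(P_{i-1}+P_i+P_{i+1}).$$
Since $T^2\psi(E_{i\pm1})\subset\psi(E_i)$, repeated substitution gives
$$P_i=\psi(E_i)+\sum_{|j-i|\le s}T^{2s}P_j$$
for all $s\geq1$. For large $s$ the sum lies in $TP_i$, so $P_i=\psi(E_i)$ by Nakayama's lemma. Both objects have rank $2n$, so $\psi$ is an isomorphism.
\end{proof}

\subsection{The graph}

The graph $\mathcal G_n$ consists of two caps, with vertices $P_i,Q_i$ and $P'_i,Q'_i$, a path $X_0,\dots,X_n$, and the edge $P_0P'_0$. All these edges are called \emph{short}. In addition there are the \emph{long} edges
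$$P_iX_i,\quad P'_iX_i,\quad P'_iX_{i+1}\quad(0\le i<n),\qquad\text{and}\qquad P_0X_n.$$
The graph is planar. Here is the case $n=4$, with the long edges dashed. The vertices $Q_i$ and $Q'_i$ are drawn inside the cycles $(P_i)$ and $(P'_i)$. For larger $n$ the three rows become longer.

\begin{center}
\begin{tikzpicture}[every node/.style={inner sep=1.5pt}]
\foreach \i in {0,...,4} \node (X\i) at (1.4*\i,0) {$X_\i$};
\foreach \i in {0,...,3} {
  \node (P\i) at (1.4*\i,1) {$P_\i$};
  \node (R\i) at (1.4*\i+.7,-1) {$P'_\i$};}
\draw (X0)--(X1)--(X2)--(X3)--(X4);
\draw (P0)--(P1)--(P2)--(P3);
\draw (R0)--(R1)--(R2)--(R3);
\draw (P0) to[bend left=35] (P3);
\draw (R0) to[bend right=35] (R3);
\draw (P0) .. controls (-1.2,.5) and (-1.2,-1) .. (R0);
\foreach \i in {0,...,3} \draw[dashed] (P\i)--(X\i);
\draw[dashed] (X0)--(R0)--(X1)--(R1)--(X2)--(R2)--(X3)--(R3)--(X4);
\draw[dashed] (P0) .. controls (0,2.8) and (5.6,2.8) .. (X4);
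\end{tikzpicture}
\end{center}

We read off the labels from one configuration over $\Qbar$. Take $g$ and $L$ as in Lemma~\ref{lem-matrix}(1). The lattices $g^iL$, $0\le i<n$, form an object of $\mathcal C$ of rank two. Choose an epimorphism from $E$ onto this object. Let $U\subset K^{2n}$ be the kernel of the underlying linear map, let $W$ be a complement, and identify $W$ with $K^2$ by this map. Put $S_i=E_i\cap U$ and $\widehat g=1_U\oplus g$. Define
$$P_i=E_i,\qquad Q_i=E_i+E_{i+1},\qquad P'_i=\widehat gP_i,\qquad Q'_i=\widehat gQ_i,$$
$$X_i=t_\ell(S_i\oplus g^iL)\qquad(0\le i\le n).$$
Each edge of $\mathcal G_n$ is labelled by the distance of these lattices. By Lemma~\ref{lem-cap}, the two caps receive the labels prescribed above.

It remains to fix $\ell$. The labels of the short edges do not depend on it. Choose $D$ larger than the sum of the absolute values of all their entries, and so large that all $P_i$, $P'_i$ and $t_\ell^{-1}X_i$ lie between $T^D(S_0\oplus L)$ and $T^{-D}(S_0\oplus L)$. Put $\ell=6D+1$.

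For $0\le i<n$ we have $P_i\cap U=P'_i\cap U=S_i$, $\pr_WP_i=g^iL$ and $\pr_WP'_i=g^{i+1}L$. So Lemma~\ref{lem-distant} gives the labels of the long edges:
\begin{align}
\mu(P_i,X_i)&=(\ell^{2n-2};\,0,0),\label{eq-l1}\\
\mu(P'_i,X_i)&=(\ell^{2n-2};\,2,-2),\label{eq-l2}\\
\mu(P'_i,X_{i+1})&=(d(S_i,S_{i+1})+\ell;\,0,0),\label{eq-l3}\\
\mu(P_0,X_n)&=(\ell^{2n-2};\,1,-1).\label{eq-l4}
\end{align}

\begin{prop}\label{prop-graph}
The planar labelled graph $\mathcal G_n$ has a realization over $\Qbar$. It has no realization over a field of characteristic $p$ if $p^2$ divides $n$.
\end{prop}

\begin{proof}
The first statement holds by construction. Consider now an arbitrary realization over $k$. By Lemma~\ref{lem-matrix}(2) it suffices to produce a solution of \eqref{eq-star}.

By \eqref{eq-l1} for $i=0$, there is a decomposition $K^{2n}=U\oplus W$ with $\dim W=2$, compatible with $P_0$, such that $X_0=t_\ell P_0$. The vertices $P_i,P'_i$ are connected to $P_0$ by short edges, and the $X_i$ are connected to $X_0$ by short edges. So all lattices $P_i$, $P'_i$ and $t_\ell^{-1}X_i$ lie between $T^DP_0$ and $T^{-D}P_0$. Thus Lemma~\ref{lem-distant}, with $A=P_0$, applies to every long edge. For $0\le i<n$ put
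$$M_i=\pr_WP_i,\qquad M'_i=\pr_WP'_i.$$

The first $2n-2$ entries of \eqref{eq-l1} and \eqref{eq-l2} give
$$P_i\cap U=\pr_U(t_\ell^{-1}X_i)=P'_i\cap U.$$
These lattices form an object $S$ of $\mathcal C$, and we have exact sequences
$$0\to S\to P\to M\to0,\qquad0\to S\to P'\to M'\to0.$$
Lemmas~\ref{lem-cap} and \ref{lem-schanuel} show that $M\cong M'$. In other words, there is $g\in\GL(W)$ with $gM_i=M'_i$ for $0\le i<n$.

The last two entries of \eqref{eq-l1} and \eqref{eq-l3} give
$$M_i=X_i\cap W,\qquad M'_i=X_{i+1}\cap W\qquad(0\le i<n).$$
Hence $X_i\cap W=g^iM_0$ for $0\le i\le n$. Finally, the last two entries of \eqref{eq-l2} for $i=0$ and of \eqref{eq-l4} say that
$$d(gM_0,M_0)=(2,-2),\qquad d(M_0,g^nM_0)=(1,-1).$$
So $g$ and $M_0$ satisfy \eqref{eq-star}.
\end{proof}

%=====================================================================
\section{The intersections of components of invariant subspace varieties}\label{sec-proofs}
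%=====================================================================

\subsection{Two components}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Put $n=4\prod_{p\in\Sigma}p^2$, and apply Lemma~\ref{lem-planar} to $\mathcal G_n$. We obtain partitions $\alpha,\beta,\gamma$ and balanced pages $\mathcal P_1,\mathcal P_2$.

Over $\Qbar$ there is a point $f\in Z_{\mathcal P_1}\cap Z_{\mathcal P_2}$, by Proposition~\ref{prop-graph}. By Proposition~\ref{prop-pages}(1), there are tableaux $\Gamma_1,\Gamma_2$ with
$$f\in\overline\V_{\Gamma_j}\subset Z_{\mathcal P_j}\qquad(j=1,2).$$
Closures commute with extensions of algebraically closed fields, so these two components meet whenever $\chr k=0$.

If $\chr k\in\Sigma$, the inclusions $\overline\V_{\Gamma_j}\subset Z_{\mathcal P_j}$ still hold by Proposition~\ref{prop-pages}(2). But now $Z_{\mathcal P_1}\cap Z_{\mathcal P_2}=\emptyset$, since $\mathcal G_n$ has no realization.
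\end{proof}

\subsection{Three components}

We first recall von Staudt's construction. A \emph{configuration problem} is a finite set of symbols for points and lines, together with conditions which say that a given point does, or does not, lie on a given line. In a solution, different symbols may have the same value.

\begin{lem}\label{lem-staudt}
For $f_1,\dots,f_t\in\Z[x_1,\dots,x_l]$ there is a configuration problem which, for every field $k$, has a solution in $\mathbb P^2(k)$ if and only if the $f_i$ have a common zero in $k^l$.
\end{lem}

\begin{proof}
After introducing new variables, we may assume that each equation has the form $x=1$, $x+y=z$ or $xy=z$. Take four points and their six joining lines, with conditions which say that no three of the points are collinear. Choose affine coordinates in which they are $(0,0)$, $(1,1)$ and the points at infinity of the two axes. Represent a variable $x$ by a point $(x,x)$ on the diagonal which is not at infinity.

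The points $(y,z)$, $(0,x)$ and $(1,x)$ are obtained by joining distinct points and intersecting distinct lines, so they are determined by incidence conditions. The equation $x+y=z$ says that $(y,z)$ lies on the line through $(0,x)$ parallel to the diagonal. The equation $xy=z$ says that $(y,z)$ lies on the line through $(0,0)$ and $(1,x)$. The equation $x=1$ says that $(x,x)$ lies on the vertical line through $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Take a configuration problem as in Lemma~\ref{lem-staudt}. We may assume that each symbol occurs in a condition, and that there is at most one condition for each point and line. Define a labelled graph $\mathcal G$ of rank three. Its vertices are the symbols and one further vertex $o$. For each point $u$ and each line $y$ there are edges with
$$\mu(o,u)=(1,0,0),\qquad\mu(o,y)=(1,1,0).$$
For each condition there is an edge with $\mu(u,y)=(1,0,0)$ if $u$ is to lie on $y$, and with $\mu(u,y)=(1,1,-1)$ if it is not. The lattices $L_u$ and $L_y$ in a realization correspond to subspaces of dimensions one and two in $T^{-1}L_o/L_o$. So $\mathcal G$ has a realization if and only if the configuration problem has a solution.

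Let $\omega_0$ be the closed walk at $o$ which runs through the triangles $o,u,y,o$, one for each condition, and let $s$ be its length. Choose $q\ge2$ so that $2q$ is at least the number of pairs of positions in $\omega_0$ which carry the same vertex. Let
$$\omega=(\omega_0\,\omega_0^{-1})^q,\qquad m=2qs.$$
This walk consists of $2q$ blocks, each a copy of $\omega_0$ or of its reverse. We define three balanced pages.

\smallskip
The page $\mathcal P_1$ has the diagonals $(js-i,js+i)$ for odd $j<2q$ and $1\le i\le s$. The page $\mathcal P_2$ has the diagonals $(js-i,js+i)$ for even $j$ with $0<j<2q$, together with the diagonals $(i,m-i)$, again for $1\le i\le s$. All of them have label zero. In each face of these pages, the non-zero distances along the boundary form a pair $\mu,\mu^*$, or there are none. The multiplicity of a face is a tensor product multiplicity for $\GL_3$, and the shifts by multiples of $c$ only twist by the determinant. So it equals one, by Schur's lemma.

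For $\mathcal P_3$, assign a different block to each pair of positions in $\omega_0$ which carry the same vertex. In that block, join the two corresponding positions by a diagonal with label zero. Each resulting face has a position which carries $o$, since two occurrences of the same symbol are separated by an occurrence of $o$. Triangulate the face by diagonals from one such position. Label each new diagonal as the corresponding edge of $\mathcal G$, or by zero if both ends carry $o$. All these labels are balanced.

Each triangle of $\mathcal P_3$ has two balanced sides, so its multiplicity is at most one by Pieri's rule. Its three distances can be realized: either one of them is zero and the other two agree, or they describe a point on a line or a point off a line. So the multiplicity is exactly one.

\smallskip
By Proposition~\ref{prop-pages}(1), each $Z_{\mathcal P_j}$ is a single component of $\V$, over every algebraically closed field. Let $\Gamma_j$ be its tableau over $\Qbar$. By Proposition~\ref{prop-pages}(2), we have $Z_{\mathcal P_j}=\overline\V_{\Gamma_j}$ for every $k$.

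A realization of $\mathcal G$ gives an $\omega$-polygon which satisfies the conditions of all three pages. Conversely, $\mathcal P_1$ and $\mathcal P_2$ force all blocks of an $\omega$-polygon to be copies of one sequence of lattices indexed by the positions of $\omega_0$. Then $\mathcal P_3$ forces positions with the same vertex to carry the same lattice. Since $\omega_0$ passes every edge, we obtain a realization of $\mathcal G$. Thus the three components have a common point if and only if $f_1,\dots,f_t$ have a common zero.
\end{proof}

\end{document}
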